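# Lepton chirality of a heavy Z′ at energy-frontier hadron colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper examines how well the High-Energy LHC (HE-LHC) and the Future Circular Collider (FCC-hh) can identify a $Z'$ through its decay to a lepton, a neutrino and a hadronic $W$. For a 6 TeV resonance at the HE-LHC, the existing study separates the $E_6$ models $\psi$ and $\eta$ by only about $1\sigma$, unless the coupling strength and total width are assumed. We show that the three-body decay keeps a Jacobian peak, and we derive its selected yield and estimate the background analytically. The projected separation is $4.1\sigma$, with neither assumption. Combined with dilepton ratios it exceeds $5\sigma$ up to 5.6 TeV, the limit for evidence of either boson at the High-Luminosity LHC (HL-LHC). At the FCC-hh it is $6\sigma$ for a mass of 15 TeV. The projections are at parton level, with a parametrised detector.

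## 1 Introduction

The LHC has pushed the allowed masses of new neutral gauge bosons close to the end of its reach. ATLAS, for example, excludes a $Z'_\psi$ below 4.8 TeV [1]. A resonance found at the HL-LHC would therefore leave only a few events, and its identification would fall to a collider of higher energy.

Helsens, Jamin, Mangano, Rizzo and Selvaggi [2] (see also [3]) studied this scenario for six models, with $M=6$ TeV and 15 ab$^{-1}$ at $\sqrt s=27$ TeV. They could separate all pairs except $\psi$ and $\eta$. These two are nearly degenerate in the forward-backward asymmetry $A_{FB}$ and the rapidity ratio $r_y$, and their $t\bar t$ yields differ by about $1\sigma$. Their absolute cross sections do differ, but a rescaled coupling or an unseen decay mode can undo the difference. We know of no later study that improves on this.

The decay $Z'\to\ell\nu W$ was proposed as a probe of the lepton couplings by Rizzo [4] and by Cvetič and Langacker [5]. Ref. [6] showed its power for a 1 TeV boson, with statistical errors only and no detector effects, and Ref. [7] treated leptonic $W$ decays. Refs. [8, 9] stressed that the rate becomes large at multi-TeV masses, but left the analysis with a tagged $W$ jet open. The observable and its inclusive rate come from these papers, and the cluster transverse mass used below comes from Ref. [10].

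This paper supplies that analysis. Its new elements are analytic bounds on the acceptance, an estimate of the background, which proves to be as large as the signal, and the resulting separation of the models. It concerns the identification result of Ref. [2] and leaves the discovery reach unchanged. No events were simulated.

Section 2 introduces the observable and Section 3 the inputs. The HE-LHC and FCC-hh results follow in Sections 4 and 5. The derivations are collected in the appendices.

## 2 Z′ models and probes of their lepton couplings

We consider a narrow $Z'$ with generation-universal charges that commute with SU(2)$_L$, and neglect $Z$–$Z'$ mixing. Non-standard decay modes are allowed, provided that they do not themselves populate the signal region. In terms of the chiral couplings to charged leptons, define

$$\gamma_L=\frac{g_L^2}{g_L^2+g_R^2}. \tag{2.1}$$

It equals 0.2, 0.36, 0.5 and 0.9 in the $\eta$, left-right, $\psi$ and $\chi$ models [6].

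Thus $\psi$ and $\eta$ have quite different lepton couplings. The on-peak asymmetry hides this, because it measures $2\gamma_L-1$ multiplied by the corresponding quark asymmetry. In every $E_6$ model that factor vanishes for the dominant $u\bar u$ initial state.

The emission of a $W$ measures $\gamma_L$ without involving the quarks, since only left-handed leptons radiate. Summed over both charges, the tree-level rate is [5, 6]

$$\frac{\Gamma(Z'\to\ell\nu W)}{\Gamma(Z'\to\ell^+\ell^-)}=\gamma_L\,\frac{\alpha_2}{2\pi}\Big(L^2-3L+5-\frac{\pi^2}{3}\Big),\qquad L=\ln\frac{M^2}{m_W^2}. \tag{2.2}$$

With $\alpha_2=0.0339$ and $m_W=80.4$ GeV this is $0.27\,\gamma_L$ at 6 TeV. The coupling strength, total width, luminosity and parton densities all cancel in the ratio.

## 3 Calculation setup

### 3.1 Signal normalisation

We work at tree level in the narrow-width approximation. All yields are expressed through $N$, the number of $Z'\to ee,\mu\mu$ decays produced. An experiment would take $N$ from the dilepton peak, so we give it the same value under both hypotheses.

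For the projection we use the $\psi$ model, which has the smaller cross section. Two published values lie close to our $M/\sqrt s=0.222$.

- At 14 TeV and $M=3$ TeV, Ref. [11] finds 0.608 fb within $\pm3\Gamma$, with acceptance 0.945. That window holds 89.5% of the peak, so $\sigma B_\ell=0.719$ fb.
- At 100 TeV, Ref. [8] finds 65.93 ab and 10.37 ab after acceptance, for $M=15$ and 20 TeV.

Locally $\sigma B_\ell\propto s^{-1}(M/\sqrt s)^{-n}$, and the last two numbers give $n=6.4$. We use $n=7$ to scale upwards in $M/\sqrt s$ and $n=6$ to scale downwards, the less favourable choice in each case.

Scaled to the benchmark, with the same acceptance correction, the 3 TeV and 20 TeV values become 0.150 fb and 0.072 fb. They refer to different factorisation scales, so we interpolate $\ln\sigma B_\ell$ linearly in $\ln\sqrt s$. This gives 0.117 fb, or $N\simeq3500$ in 15 ab$^{-1}$.

### 3.2 Detector response

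We adopt three parameters from Ref. [2]:

- a lepton efficiency $\epsilon_\ell=0.95$;
- a muon momentum resolution of 7% at 3 TeV;
- a $W$ tagger with efficiency $\epsilon_W=0.9$ and mistag rate $\epsilon_j=0.1$.

That tagger was trained on multi-TeV jets. We assume that its performance can be reached down to 200 GeV, and that a lepton close to the jet is still identified. Section 4.3 tests poorer performance. We assume no separation of $W$ jets from $Z$ jets.

Transverse masses are smeared log-normally, with width $\sigma_T=2\%$ for electrons and 7% for muons.

### 3.3 Statistical analysis

We use a signal region with expected count $\gamma_LS+B$ and a control region with expected count $\gamma_LS_C+B/\rho$. If the observed counts are $n_S$ and $n_C$, the statistic $T=n_S-\rho\,n_C$ has

$$\langle T\rangle=\gamma_L(S-\rho S_C),\qquad \mathrm{Var}\,T=\gamma_L(S+\rho^2S_C)+(1+\rho)B. \tag{3.1}$$

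The background normalisation drops out of the mean. An error in our estimate of $B$ therefore changes the projected precision but does not bias the measurement.

Below we find $\rho\simeq0.05$ and $S_C\simeq0.45\,S$. The two models differ by $\Delta\gamma_L=0.3$, and we evaluate the variance midway between them. With a relative uncertainty $\delta$ on $\rho$, the separation in standard deviations is

$$\mathcal Z=\frac{0.98\times0.3\,S}{\sqrt{0.35\,S+1.05\,B+\delta^2B^2}}. \tag{3.2}$$

The nominal case $\delta=0$ corresponds to a background of known shape and free normalisation.

## 4 Studies at 27 TeV

### 4.1 The ℓνW final state

The selection asks for exactly one electron or muon with $p_T>0.5$ TeV and $|\eta|<4$, and a $W$-tagged jet $J$ with $p_T>p_0=200$ GeV and $|\eta|<3$. From the $\ell J$ system we form the cluster transverse mass

$$M_T^2=\Big(\sqrt{m_{\ell J}^2+p_{T,\ell J}^2}+E_T^{\rm miss}\Big)^2-\big(\vec p_{T,\ell J}+\vec p_T^{\ \rm miss}\big)^2. \tag{4.1}$$

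The signal region is

$$0.85<M_T/M<1.10,\qquad m_T(\ell,E_T^{\rm miss})>M_T/2, \tag{4.2}$$

where $m_T$ is the ordinary transverse mass. The second cut removes events whose lepton and missing momentum come from a single on-shell $W$. These include $W$+jets, semileptonic $t\bar t$ and semileptonic $WW$. The control region has the same cuts, but with $0.5<M_T/M<0.7$.

The analysis relies on the fact that radiation does not wash out the Jacobian peak in $M_T$. Let $\theta$ be the angle between the neutrino and the beam in the $Z'$ frame. Appendix B shows that, for any energy and direction of the $W$,

$$M\sin\theta\le M_T\le M. \tag{4.3}$$

It also shows that the fraction of decays with $M_T>zM$ is at least the two-body value

$$F(z)=\tfrac14(3c+c^3),\qquad c=\sqrt{1-z^2}. \tag{4.4}$$

Here $F(0.85)=0.43$. Folding the two-body spectrum with the resolution gives a window acceptance of 0.43 for electrons and 0.40 for muons, with mean $\bar F=0.416$.

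The $m_T$ cut removes very hard $W$ bosons and the jet threshold removes soft ones. At fixed $\theta$, they reduce the bracket in Eq. (2.2) to no less than

$$I_\theta=I\Big(1-\frac1{4\sin^2\theta}\Big)-4\,\mathrm{arsinh}^2\frac{p_0}{m_W\sin\theta}, \tag{4.5}$$

where

$$I(a)=\lambda^2+(a^2-4a)\lambda+8a-3a^2-\frac{\pi^2}3,\qquad \lambda=L+2\ln a. \tag{4.6}$$

This bound is derived in Appendices A and B. It holds up to corrections of relative order $p_0/M$ and terms without logarithmic enhancement from hard wide-angle emission. The selected events are central and have a hard lepton, so the remaining fiducial cuts are negligible.

At 6 TeV, $I_\theta=35.4$, 34.6 and 31.2 for $|\cos\theta|=0$, 0.263 and 0.527. Simpson's rule with weight $1+\cos^2\theta$ gives the average $\bar I=34.0$. With the hadronic branching fraction 0.674,

$$S=0.674\,\epsilon_W\epsilon_\ell\,\bar F\,\frac{\alpha_2}{2\pi}\,\bar I\,N=1.29\times10^{-3}\,\bar I\,N=154. \tag{4.7}$$

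### 4.2 Backgrounds

The main background is high-mass Drell-Yan production with an additional boson or mistagged jet. We first normalise the charged-current continuum to the $Z'$ peak.

For each initial state, write $dN/d\ln m^2=\Lambda(m)\sum|A|^2$. Here $\Lambda\propto m^{-n}$ contains the parton luminosity, and the sum runs over the chiral amplitudes. The resonance has $A=g^qg^\ell m^2/(m^2-M^2+iM\Gamma)$. Integrating over the peak and using $\Gamma_{\ell\ell}=(g_L^2+g_R^2)M/24\pi$ gives

$$N=24\pi^2B_\ell\sum_q\big[(g_L^q)^2+(g_R^q)^2\big]\Lambda_q(M)=\frac{4\pi^2}{27}\,g'^2\,(\Lambda_u+\Lambda_d). \tag{4.8}$$

The last step uses the $\psi$ values $B_\ell=2/45$ and $(g_L^q)^2+(g_R^q)^2=5g'^2/36$, with $g'^2=0.128$.

The charged current has the single amplitude $g^2/2$, with $g^2=0.40$ at this scale. Its luminosity is $R\,(\Lambda_u+\Lambda_d)$, where $R=1$ for a flavour-symmetric sea. We take $R=1.2$ to allow for the excess of $\bar d$ over $\bar u$. Since $m_T=m\sin\theta$,

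$$N_{\rm CC}(m_T>zM)=C\,N\,\frac2n\,\langle\sin^n\theta\rangle\,z^{-n},\qquad C=\frac{27Rg^4}{16\pi^2g'^2}=0.256. \tag{4.9}$$

The angular average is 0.381 for $n=6$ and 0.354 for $n=7$. The signal window then holds $0.265\,CN$ or $0.264\,CN$ events, so the choice of $n$ hardly matters.

Eq. (4.9) can be checked against a full detector study. At 13 TeV with 139 fb$^{-1}$, the scaling of Section 3.1 gives 69 dielectron decays of a 3 TeV $Z'_\psi$. We then predict 23–29 $e\nu$ events with $2<m_T<3$ TeV, or 19–23 after an efficiency of 0.8. ATLAS expects $20.2\pm3.1$ from all sources and observes 17 [12].

Let $\kappa$ be the tagged background per charged-current event. Appendix C estimates it at leading-logarithmic accuracy. The estimate includes $W$ and $Z$ emission from all legs, neutral-current events converted by a $W$, and QCD jets. It gives $\kappa=0.27$ at 6 TeV.

Smearing multiplies a power-law spectrum by $\exp(n^2\sigma_T^2/2)$, which averages to 1.07. Hence

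$$B=1.07\times0.264\,C\,\epsilon_\ell\,\kappa N=0.0687\,\kappa N=65. \tag{4.10}$$

For the control region, Eq. (4.9) and the growth of $\kappa$ with mass give $\rho=0.03$–$0.05$, and we use 0.05. Eq. (4.4) gives $S_C\simeq0.45\,S$.

Eq. (4.10) is an estimate rather than a bound. It uses the two-body $M_T$ shape, and it omits top, multiboson and $Z'$ events with a lost lepton or additional neutrinos. We therefore also quote results for twice this background.

### 4.3 Separation of the ψ and η models

At 6 TeV the signal region should contain 142 events for $\psi$ and 96 for $\eta$. Eq. (3.2) gives

$$\mathcal Z=4.1, \tag{4.11}$$

which corresponds to measuring $\gamma_L$ to $\pm0.07$.

As a check on the Gaussian formula, the Poisson likelihood ratio [13] with known $B$ gives 4.1 or 4.4, depending on which model is true. The statistical error on $N$ changes $\mathcal Z$ by less than 1%. A 5% uncertainty on $\epsilon_W$ lowers it by 3%.

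Tables 1 and 2 also show two lower masses. According to Ref. [2], the HL-LHC can discover either boson only below 5.2 TeV, and can find $3\sigma$ evidence only below 5.6 TeV.

| Collider | $M$ [TeV] | $N$ | $\bar I$ | $I_{\rm in}$ | $\kappa$ | $S$ | $B$ |
|---|---|---|---|---|---|---|---|
| HE-LHC | 5.2 | 8260 | 30.3 | 42.9 | 0.247 | 323 | 140 |
| HE-LHC | 5.6 | 5300 | 32.2 | 44.8 | 0.259 | 221 | 94 |
| HE-LHC | 6.0 | 3500 | 34.0 | 46.7 | 0.270 | 154 | 65 |
| FCC-hh | 15 | 3960 | 62.3 | 75.2 | 0.438 | 319 | 119 |

*Table 1: Inputs and yields. The expected count is $\gamma_LS+B$, and $I_{\rm in}$ is defined in Appendix C.*

| $M$ [TeV] | Nominal | $\delta=10\%$ | $B\to2B$ | $S\to\frac23S$ | Dilepton ratios | Nominal and dilepton |
|---|---|---|---|---|---|---|
| 5.2 | 5.9 | 4.4 | 4.7 | 4.2 | 2.5 | 6.4 |
| 5.6 | 4.9 | 4.0 | 3.9 | 3.5 | 2.0 | 5.3 |
| 6.0 | **4.1** | 3.5 | 3.3 | 3.0 | 1.6 | **4.4** |
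| 15 | 6.1 | 4.8 | 4.9 | 4.4 | < 2.6 | – |

*Table 2: Separation of $\psi$ and $\eta$ in standard deviations.*

The scenario $S\to\frac23S$ removes a third of the signal and none of the background. It stands for a weaker tagger, losses from lepton isolation, and higher-order electroweak radiation, which we have not computed. With any one of the three degradations the benchmark stays at about $3\sigma$ or more. All three together would leave $1.6\sigma$.

The dilepton column is rescaled from Ref. [11]. For 61 events at 3 TeV and a rapidity boundary of 0.4, that paper gives:

| | $\psi$ | $\eta$ | Statistical error ($\psi$) |
|---|---|---|---|
| $A_{FB}$ | 0.005 | −0.034 | 0.186 |
| $r_y$ | 1.096 | 1.067 | 0.282 |

Our benchmark has about 2990 reconstructed pairs, which reduces the errors by a factor 7.0. The two observables then give $1.5\sigma$ and $0.7\sigma$, or $1.6\sigma$ together, consistent with the near degeneracy found in Ref. [2]. The dilepton and single-lepton samples are disjoint, so we add them in quadrature.

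The off-peak asymmetry of Ref. [11], rescaled in the same way, would give $2.5\sigma$. It depends on the coupling strength, so we leave it out.

## 5 Comparison with the 100 TeV FCC-hh

The same formulae apply at the FCC-hh. For $M=15$ TeV and 30 ab$^{-1}$, the cross section of Ref. [8] gives $N=3960$ without extrapolation. We keep the selection and detector parameters unchanged, and neglect pile-up as Ref. [2] does.

The sample is similar in size to the HE-LHC benchmark, but the larger logarithm almost doubles the signal. The separation is $6.1\sigma$, and stays above $4\sigma$ under each degradation in Table 2.

At this mass Ref. [8] gives $A_{FB}=0$ and $-0.0347$, and $r_y=1.612$ and 1.542, for $\psi$ and $\eta$. The statistical errors are at least $1/\sqrt N$ and $(1+r_y)\sqrt{r_y/N}$. These two ratios together therefore provide less than $2.6\sigma$.

## 6 Conclusions

We set out (i) to turn $Z'\to\ell\nu W$ into a definite measurement at multi-TeV masses and (ii) to apply it to the pair of models left unresolved in Ref. [2].

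The three-body decay keeps a Jacobian peak in the cluster transverse mass, and its selected yield can be bounded analytically. For a 6 TeV boson at the HE-LHC, the projected separation of $\psi$ and $\eta$ rises from about $1\sigma$ to $4.1\sigma$, with no assumption on the coupling strength or total width. With the dilepton ratios it reaches $4.4\sigma$. This falls short of $5\sigma$ at the benchmark, but passes it over the mass range in which the HL-LHC could find evidence for either boson.

The background estimate and the tagging of $W$ jets near a lepton should be confirmed by a detector simulation. Leptonic $W$ decays, the lepton charge and the full $M_T$ shape were not used and would add sensitivity.

## A Three-body decay rate

The two diagrams for $Z'\to\ell^-\bar\nu W^+$ carry the same coupling $g_L$. Their sum is the amplitude for emitting a massive abelian vector of charge $g/\sqrt2$ from a conserved current.

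Let $w$, $t$ and $u$ be the squared masses of the $\ell\nu$, $\ell W$ and $\nu W$ pairs in units of $M^2$, and let $\mu=m_W^2/M^2$. Then $w+t+u=1+\mu$. Summed over both charges, the standard matrix element gives $d\Gamma/\Gamma_{\ell\ell}=\gamma_L(\alpha_2/2\pi)\,dI$, with

$$\frac{d^2I}{dt\,du}=\frac{t^2+u^2+2w(1+\mu)}{tu}-\mu\Big(\frac1{t^2}+\frac1{u^2}\Big),\qquad tu\ge\mu,\quad w\ge0. \tag{A.1}$$

At fixed $a=t+u$, the limits are $t_\pm=\frac12\big(a\pm\sqrt{a^2-4\mu}\big)$. The first term equals $[(1+\mu)^2+w^2]/tu-2$. Therefore

$$\frac{dI}{da}=2\,\frac{(1+\mu)^2+w^2}{a}\,\ln\frac{t_+}{t_-}-4\sqrt{a^2-4\mu}. \tag{A.2}$$

As $\mu\to0$, the coefficient of the logarithm becomes $4/a-4+2a$. We integrate from threshold up to $a$ in three pieces.

- For the $4/a$ term we use $\ln(t_+/t_-)=2\,\mathrm{arcosh}(a/2\sqrt\mu)$ and $\int_1^X\mathrm{arcosh}(x)\,dx/x\to\frac12\ln^2(2X)-\pi^2/24$. It gives $\lambda^2-\pi^2/3$.
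- The $-4+2a$ term gives $(a^2-4a)\lambda+8a-a^2$.
- The square root gives $-2a^2$.

The sum is Eq. (4.6). At $a=1$ it reproduces the known rate (2.2).

## B Signal acceptance

**Cluster mass.** Let $x=2E_\nu/M$ in the $Z'$ frame, so that $m_{\ell W}^2=M^2(1-x)$. At leading order the $Z'$ has no transverse momentum, and

$$\frac{M_T}{M}=\frac x2\sin\theta+\sqrt{1-x+\frac{x^2}4\sin^2\theta}. \tag{B.1}$$

This increases with $\sin\theta$ and equals 1 at $\sin\theta=1$. Since $1-x\ge(1-x)\sin^2\theta$, the root is at least $(1-x/2)\sin\theta$. This proves Eq. (4.3).

**Angular distribution.** The $Z'$ has spin $\pm1$ along the beam. Fix $t$ and $u$, and average over rotations about the neutrino direction. The distribution of $\theta$ is then a positive mixture of $|d^1_{\pm1,h}(\theta)|^2$ with $h=0,\pm1$. Its even part is a mixture of $\frac38(1+\cos^2\theta)$ and $\frac34\sin^2\theta$.

These two distributions give a band $|\cos\theta|<c$ the probabilities $(3c+c^3)/4$ and $(3c-c^3)/2$. The second exceeds the first by $\frac34c(1-c^2)\ge0$. Using $1+\cos^2\theta$ at every Dalitz point therefore gives a lower bound for any central band. Together with Eq. (4.3), this proves Eq. (4.4).

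**Hard emission.** The logarithms in Eq. (A.1) arise where the lepton and neutrino are back to back, and there $m_T=\sqrt w\,M\sin\theta$. Since $M_T\le M$, the $m_T$ cut is passed whenever $w>1/(4\sin^2\theta)$. This gives the first term of Eq. (4.5).

**Soft emission.** For a soft $W$ with energy $\omega$ and momentum $k_\parallel$ along the lepton axis, $t,u\simeq(\omega\mp k_\parallel)/M$. Dropping the negative term of Eq. (A.1) gives

$$dI\le\frac2\pi\,\frac{d^3k}{\omega\,(\omega^2-k_\parallel^2)}. \tag{B.2}$$

Take first $\theta=90^\circ$. Let $k$, $\phi$ and $y$ be the transverse momentum, azimuth and rapidity about the beam. Then $\omega=\sqrt{m_W^2+k^2}\cosh y$ and $k_\parallel=k\cos\phi$. The azimuthal integral is $2\pi/(\omega\sqrt{\omega^2-k^2})$. With $v=\tanh y$, the weight below threshold is

$$4\int_0^{p_0}\frac{k\,dk}{\sqrt{m_W^2+k^2}}\int_{-1}^1\frac{dv}{\sqrt{m_W^2+k^2v^2}}=8\int_0^{p_0}\frac{\mathrm{arsinh}(k/m_W)}{\sqrt{m_W^2+k^2}}\,dk=4\,\mathrm{arsinh}^2\frac{p_0}{m_W}. \tag{B.3}$$

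For general $\theta$, fix the two momentum components normal to the lepton axis, which fixes $\omega^2-k_\parallel^2$. Let $k_n$ be the component that is also normal to the beam. The condition $p_T<p_0$ confines $k_\parallel$ to an interval of half-length $\sqrt{p_0^2-k_n^2}/\sin\theta$.

Since $1/\omega$ decreases with $|k_\parallel|$, the integral can only grow if this interval is centred on zero. It grows again if the half-length is enlarged to $\sqrt{p_0^2/\sin^2\theta-k_n^2}$. The resulting region is that of Eq. (B.3) with $p_0\to p_0/\sin\theta$. This gives the second term of Eq. (4.5).

## C Radiation in Drell-Yan events

We add the emission from the incoming and outgoing pairs and neglect their wide-angle interference. A pair of legs with mean squared coupling $4\pi\alpha_V$ radiates with probability $(\alpha_V/2\pi)\,I$. For the outgoing pair we use $I_{\rm out}=I_{\theta=90^\circ}$, which is 35.4 at 6 TeV.

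For the incoming pair, the distribution of a massless vector at fixed total mass, which we set to $M$, is

$$dI=\frac{dw\,dy}{w}\Big[2\,\frac{1+w^2}{1-w}-\frac{1-w}{\cosh^2y}\Big]. \tag{C.1}$$

The factor $1/w$ comes from the Born cross section. The $m_T$ cut requires $w\gtrsim1/4$, and the jet threshold requires $|y|<\ln[(1-w)M/p_0]$.

We drop the negative term and write $(1+w^2)/[w(1-w)]=2/(1-w)+1/w-1$. In the last two terms we replace the rapidity range by its maximum. Both steps overestimate the integral, and give

$$I_{\rm in}=\lambda_0^2+2\Big(\ln4-\frac34\Big)\lambda_0,\qquad \lambda_0=2\ln\frac{3M}{4p_0}. \tag{C.2}$$

Relative to the charged-current rate, the electroweak contributions are as follows.

- **$W$ from the quarks.** The initial state is $u\bar u$ or $d\bar d$, and the contribution is $(\alpha_2/4\pi)\,I_{\rm in}/R$.
- **$W$ from the leptons.** The Born process is $q\bar q\to\ell_L\bar\ell_L$ or $\nu\bar\nu$. For $u$ quarks, $\sum|A|^2=2[(g^2/4)^2+(g'^2/12)^2+(g'^2/3)^2]=0.60\,(g^2/2)^2$, and the sum is smaller for $d$ quarks. We take $0.60\,(\alpha_2/4\pi)\,I_{\rm out}/R$.
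- **$Z$ emission.** With $\sin^2\theta_W=0.231$, the mean of $(T_3-Q\sin^2\theta_W)^2$ is 0.161 for the leptons and 0.149 for the quarks. The contribution is $\alpha_2\,(0.161\,I_{\rm out}+0.149\,I_{\rm in})/(2\pi\cos^2\theta_W)$.

Their sum is

$$P_V=0.00248\,I_{\rm out}+0.00330\,I_{\rm in}. \tag{C.3}$$

QCD jets come from gluon emission and from the $qg$ initial state:

$$P_j=\frac{\alpha_s}{2\pi}\Big[\frac43\,I_{\rm in}+\frac{r_g\lambda_0}2\int_{1/4}^1\frac{w^2+(1-w)^2}{w}\,dw\Big]. \tag{C.4}$$

The integral is 0.824. We use $\alpha_s=0.095$ and assume $r_g=6$ for the ratio of the $qg$ to the $q\bar q'$ luminosity. Doubling $r_g$ would raise $\kappa$ by 9%.

With a hadronic branching fraction of 0.70 for both bosons,

$$\kappa=0.70\,\epsilon_WP_V+\epsilon_jP_j. \tag{C.5}$$

At 6 TeV, $P_V=0.242$ and $P_j=1.17$, so $\kappa=0.270$.
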